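\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorema}{Main Theorem Restated}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathrm{Id}}

\title{On the $C^1$-Stable Ergodicity and the Unstable Equidistribution\\ of Berger--Carrasco's example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the partially hyperbolic diffeomorphism of Berger and Carrasco is stably accessible, and therefore $C^1$-stably ergodic. This answers a question of theirs. We also show that every $C^{2+\alpha}$-small perturbation, conservative or not, has a unique $u$-Gibbs measure, towards which every strong unstable segment equidistributes exponentially fast. The proofs use no hyperbolicity along the center. They apply to the standard map with any non-zero parameter, and to any number of coupled standard maps, over a sufficiently hyperbolic base.
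\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g$ be a partially hyperbolic diffeomorphism of a compact manifold $M$, with splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$. Much of its ergodic theory is governed by the foliations tangent to $E^{ss}$ and $E^{uu}$. One calls $g$ \emph{accessible} if every point can be reached from every other one by finitely many moves along their leaves. By a theorem of Burns and Wilkinson \cite{bw}, accessibility and center bunching imply ergodicity for volume-preserving $C^2$-diffeomorphisms.

A finer question is how a single strong unstable leaf is distributed. The possible limits are the \emph{$u$-Gibbs measures} of Pesin and Sinai \cite{ps}, that is, the invariant probability measures whose conditionals on strong unstable leaves are absolutely continuous. Ergodicity of the volume concerns almost every leaf, and it does not say whether other $u$-Gibbs measures exist.

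A test case for both questions is the skew product of standard maps of Berger and Carrasco \cite{bc}. Its center is two dimensional, carries exponents of both signs and has no dominated splitting. Obata \cite{ob1} proved that it is $C^2$-stably ergodic, and indeed $C^2$-stably Bernoulli. Cooper \cite{cooper} has since given a general criterion for $C^2$-stable ergodicity when the center is two dimensional and expanding on average. Under the same kind of hypothesis, Carrasco, Obata, Saghin and Yang \cite{cosy} proved that every $C^2$-small perturbation of the example has a unique SRB measure, which is exponentially mixing.

Berger and Carrasco asked whether their example is accessible. The question is repeated in \cite{ob2}, where it is noted that a positive answer would give $C^1$-stable ergodicity. Uniqueness of the $u$-Gibbs measure is obtained in \cite{ob2} for an open and dense set of those perturbations that are still skew products, and with no rate.

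\begin{definition}
A volume-preserving diffeomorphism is {\bf $C^1$-stably ergodic} if all the volume-preserving $C^2$-diffeomorphisms in some $C^1$-neighborhood of it are ergodic.
\end{definition}

\begin{maintheorem}
Berger--Carrasco's example is $C^1$-stably accessible and $C^1$-stably ergodic. Every $C^{2+\alpha}$-small perturbation of it has a unique $u$-Gibbs measure, and all of its strong unstable segments equidistribute exponentially fast.
\end{maintheorem}

The result goes beyond the works above in three ways.
\begin{itemize}
\item Ergodicity holds in a $C^1$-neighborhood, where the mixed behavior of the center is known not to persist (see the introduction of \cite{ob1}).
\item The exponential rate holds on every leaf, and for all small perturbations.
\item The center may have any even dimension, and nothing is assumed about its exponents. For instance, the fiber map may be close to an integrable one.
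\end{itemize}
The equidistribution statement needs a $C^{2+\alpha}$-neighborhood, while \cite{cosy} works in a $C^2$-neighborhood. We do not claim the Bernoulli property in the whole $C^1$-neighborhood.

\subsection*{The examples and the precise statement of the main theorem}

Let $\T=\R/2\pi\Z$, $F=\T^d\times\T^d$ and $M=F\times\T^2$. Take $a\in\Z^d$, a smooth map $V:\T^d\to\T^d$, and $B\in SL(2,\Z)$ with eigenvalues $\mu>1>\mu^{-1}$. For $z=(z_1,z_2)$ put
\begin{equation}\label{model}
f(x,y,z)=(V(x)-y+z_1a,\;x,\;Bz).
\end{equation}
This diffeomorphism preserves the normalized volume $Leb$. For $\Lambda\ge2$ we consider two conditions.
\begin{itemize}
\item[(H1)] $V$ is the sum of a linear endomorphism and a trigonometric polynomial of degree at most $D_0$. Its derivatives of orders $1,2,3$ are bounded by $\Lambda$.
\item[(H2)] For all $x\in\T^d$ and $\eta\in\R^d$ one has $\max_{t}|\langle\eta,(DV(x+ta)-DV(x))a\rangle|\ge|\eta|/\Lambda$.
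\end{itemize}

\begin{theorema}
Given $d$, $a$, $D_0$ and $\alpha\in(0,1)$, there is $C_*$ such that the following holds whenever $f$ satisfies (H1), (H2) and $\mu\ge\Lambda^{C_*}$.
\begin{enumerate}
\item Every diffeomorphism in a $C^1$-neighborhood of $f$ is accessible. If it is $C^2$ and preserves volume, it is ergodic and has the Kolmogorov property.
\item Every $g$ in a $C^{2+\alpha}$-neighborhood $\mathcal U$ of $f$ has a unique $u$-Gibbs measure $\nu_g$. For each $\alpha'\in(0,1]$ there are $K_g>0$ and $\theta_g<1$ such that
\begin{equation}\label{equi}
\left|\int_\Gamma\psi\cdot\varphi\circ g^n-\int_\Gamma\psi\int\varphi\,d\nu_g\right|\le K_g\,\theta_g^n\,\|\psi\|_{C^{\alpha'}(\Gamma)}\|\varphi\|_{C^{\alpha'}(M)}
\end{equation}
for all $n\ge0$ and every strong unstable segment $\Gamma$ of length at most $1$. The measure $\nu_g$ is exponentially mixing for H\"older observables, and its basin has full volume.
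\item If $g\in\mathcal U$ preserves volume, then $\nu_g=Leb$, $g$ is Bernoulli, and both strong foliations are minimal.
\end{enumerate}
\end{theorema}

For $d=a=1$ and $V(x)=2x+k\sin x$, the fiber map is the standard map. Both conditions hold for every $k\neq0$, with $\Lambda=2+|k|+|k|^{-1}$. Berger--Carrasco's example is
\[
f_N(x,y,z)=(2x-y+N\sin x+(A^Nz)_1,\;x,\;A^{2N}z),
\]
with $A\in SL(2,\Z)$ hyperbolic. The change of variable $z\mapsto A^Nz$ puts it in the form (\ref{model}), with $k=N$ and $B=A^{2N}$. Here $\mu$ grows exponentially with $N$, so the theorem applies to $f_N$ for all large $N$.

For general $d$, take $a_i=3^i$ and the coupled standard maps given by
\[
V(x)_i=2x_i+k_i\sin x_i+\sum_{j\ne i}k_{ij}\sin(x_i+x_j).
\]
The harmonic of frequency $a_i$ of $t\mapsto\langle\eta,DV(x+ta)a\rangle$ has amplitude $|\eta_ik_ia_i|$. Hence (H2) holds for some $\Lambda$ as soon as all the $k_i$ are non-zero, whatever the couplings $k_{ij}$.

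Together with \cite{ob2,cosy}, the theorem also gives minimality in the dissipative case.

\begin{corollary}\label{minimal}
For $N$ large, both strong foliations of every diffeomorphism sufficiently $C^{2+\alpha}$-close to $f_N$ are minimal.
\end{corollary}

\subsection*{Strategy of the proof}

Both parts rest on computing how far a quadrilateral with strong stable and strong unstable sides is from closing up.

For sides of unit size the gap is explicit to first order in $\mu^{-1}$, and by (H2) the gaps span the center. A degree argument turns this into stable accessibility. The use of quadrilaterals goes back to Brin, and degree arguments of this kind appear in \cite{bwskew,dw}.

For small quadrilaterals, the gap is described by two functions that record how each strong bundle turns along the leaves of the other. These are the \emph{templates} introduced for three dimensional Anosov flows by Tsujii \cite{ts} and developed by Tsujii and Zhang \cite{tz1}. Following the idea of Dolgopyat \cite{do}, we use the gap to produce cancellations for functions that oscillate fast along the center. The closest result to item 2 is that of Tsujii and Zhang \cite{tz2}, on perturbations of time-one maps of generic conservative Anosov flows in dimension three. There the center is one dimensional and almost isometric. For related results, see \cite{cop} on uniqueness of $u$-Gibbs measures, \cite{ca} on the exponents of coupled standard maps, and \cite{dd} on spectral gaps for random diffeomorphisms.

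In our setting the center is far from isometric, and each center covector has its own template. We show that, at every scale, the template is an affine function plus an explicit trigonometric polynomial, up to a small error. This polynomial cannot degenerate at two consecutive scales. The resulting gain is a fixed power of $\mu$, while the center costs only powers of $\Lambda$. That margin allows us to pass from an $L^2$ estimate to an estimate on every leaf.

\subsection*{Organization of the paper}

Section \ref{prelim} collects the tools and states the main estimate, proposition \ref{key}. Item 1 is proved in section \ref{access}. Items 2 and 3 are deduced from proposition \ref{key} in sections \ref{equidist} and \ref{gibbs}. Section \ref{shape} describes the small quadrilaterals, and section \ref{proofkey} proves proposition \ref{key}.

\section{Preliminaries}\label{prelim}

We may assume that $\alpha\le1/2$. A constant is \emph{structural} if it depends only on $d,a,D_0,\alpha$. The letters $C$ and $c$ denote large and small positive structural constants, which may change from line to line. Constants implicit in $O(\cdot)$ are structural. The letter $K$ denotes a constant that may also depend on $f$, but is uniform for $g$ near $f$. Put
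\[
\eps=\log\Lambda/\log\mu\le 1/C_*.
\]
We choose $C_*$ after all the other structural constants, so $C\eps$ and $\Lambda^C\mu^{-c}$ are as small as we need. We write $o(1)$ for a quantity that tends to $0$ as $g\to f$, uniformly in the other variables. The neighborhood $\mathcal U$ is chosen last, so $o(1)$ may be assumed smaller than any given power of $\mu^{-1}$.

\subsection{General theory and results}

\begin{theorem}[\cite{bw}]\label{thbw}
A volume-preserving, partially hyperbolic $C^2$-diffeomorphism that is accessible and center bunched is ergodic and has the Kolmogorov property. In particular it is mixing.
\end{theorem}

\begin{theorem}[\cite{dkrh}]\label{thdkrh}
A $C^2$-diffeomorphism of a compact manifold that preserves a smooth measure and is exponentially mixing for it is Bernoulli.
\end{theorem}

\begin{theorem}[\cite{ps}; \cite{bdv}, chapter 11]\label{thgibbs}
A partially hyperbolic $C^2$-diffeomorphism has $u$-Gibbs measures. Their conditional densities on the plaques of a foliation box are uniformly H\"older. For Lebesgue almost every point, every limit of the empirical measures is $u$-Gibbs.
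\end{theorem}

The next lemma is a form of L.~C.~Young's inequality for Stieltjes integrals.

\begin{lemma}\label{young}
Let $0<\beta<1/2$. Let $u$ be a continuous function from $[0,1]$ to a Hilbert space, with $\|\int_Iu\|\le|I|^{1-\beta}$ for every interval $I$. Let $\mathcal V(t)$ be operators with $\|\mathcal V(t)\|\le1$ and $\|\mathcal V(t)-\mathcal V(t')\|\le|t-t'|^{2\beta}$. Then $\|\int_I\mathcal V(t)u(t)dt\|\le C_\beta|I|^{1-\beta}$.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the sum of $\mathcal V(\min I')\int_{I'}u$ over the $2^k$ dyadic subintervals $I'$ of $I$. Then $\Sigma_k$ tends to the integral, $\|\Sigma_0\|\le|I|^{1-\beta}$, and $\|\Sigma_{k+1}-\Sigma_k\|\le2^k(2^{-k}|I|)^{1+\beta}$.
\end{proof}

\begin{lemma}\label{vdc}
Let $h$ be a non-constant real trigonometric polynomial of degree at most $C$, and let $h_1$ be $h$ plus any affine function. Writing $\osc h$ for the oscillation of $h$ on $[0,1]$, we have for all $\delta>0$
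\[
\Big|\int_0^1e^{ih_1}\Big|\le C(\osc h)^{-c},\qquad |\{t\in[0,1]:|h_1(t)|\le\delta\osc h\}|\le C\delta^c.
\]
\end{lemma}

\begin{proof}
Let $m$ be the degree. By equivalence of norms in finite dimension, at every $t$ the number $\max_{2\le k\le2m+1}|h^{(k)}(t)|$ is comparable to $\osc h$, and $|h^{(2m+2)}|\le C\osc h$. So $[0,1]$ splits into $C$ intervals on each of which $|h_1^{(k)}|\ge c\osc h$ for some $2\le k\le 2m+1$. On each of them apply van der Corput's lemma and its sublevel set version.
\end{proof}

Two elementary facts about series will be used several times.

\begin{remark}\label{series}
(a) If the $k$-th term of a series is bounded by $K\mu^{-ck}$ and is $c$-H\"older with constant $K\mu^{Ck}$, then by interpolation the sum is H\"older with a structural exponent.

(b) Suppose that the terms of a series depend on $g$ and are bounded by $K\mu^{-ck}$. If, for each fixed $k$, the $k$-th term is bounded by $e_k+o(1)$, then the sum is bounded by $\sum e_k+o(1)$.
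\end{remark}

\subsection{The example}

Write $w=(x,y)$ and $S(w)=(V(x)-y,x)$, so that $\|DS^{\pm1}\|\le\Lambda+1$. Let $e^u,e^s$ be the eigenvectors of $B$ with first coordinate $1$, and write $z=\mu z^ue^u+z^se^s$. On the universal cover,
\[
f(x,y,z^u,z^s)=\big(V(x)-y+(\mu z^u+z^s)a,\;x,\;\mu z^u,\;\mu^{-1}z^s\big).
\]
We use the Euclidean metric of these coordinates. Exchanging $(x,z^u)$ with $(y,z^s)$ turns this formula into that of $f^{-1}$. Thus $f^{-1}$ is conjugate to the map (\ref{model}) with matrix $B^{-1}$, and each statement below has a version with $u$ and $s$ exchanged.

The map $f$ is partially hyperbolic, with center tangent to the fibers $F\times\{z\}$. Its strong bundles are spanned by $X^u=(Z^u,1,0)$ and $X^s=(Z^s,0,1)$, where
\begin{equation}\label{Zeq}
Z^u\circ f=(a,0)+\mu^{-1}DS\,Z^u,\qquad Z^s=(0,a)+\mu^{-1}(DS)^{-1}\,Z^s\circ f.
\end{equation}
Both equations are contractions. They give
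\begin{equation}\label{Z}
\begin{aligned}
Z^u&=(a,0)+\mu^{-1}(DV(y)a,\,a)+O(\Lambda^2\mu^{-2}),\\
Z^s&=(0,a)+\mu^{-1}(a,\,DV(x)a)+O(\Lambda^2\mu^{-2}).
\end{aligned}
\end{equation}

For $g$ that is $C^1$-close to $f$, let $X^u,X^s$ be the vector fields spanning its strong bundles with $dz^u(X^u)=dz^s(X^s)=1$. Define $J^u_n,J^s_n$ by $Dg^n\,X^*=J^*_n\,X^*\circ g^n$, and let $J^*=J^*_1$. Then $J^u=\mu+o(1)$ and $J^s=\mu^{-1}+o(1)$. We measure length on strong unstable leaves by $dl=|dz^u|$, and on strong stable leaves by $|dz^s|$.

\subsection{The strong stable and strong unstable holonomies}

Except in section \ref{access}, $g$ is $C^{2+\alpha}$-close to $f$. Its center rates lie in $[(2\Lambda)^{-1},2\Lambda]$, and $\|Dg^{\pm n}\|\le K(2\mu)^n$. By the H\"older section theorem (see \cite{psw}), $X^u$, $X^s$, $E^c$, $J^u$ and $J^s$ are $(1-C\eps)$-H\"older with constant $K$.

By \cite[chapter 7]{hps}, $g$ is leaf conjugate to $f$ by a homeomorphism close to the identity, and its center leaves are $C^1$ graphs over $F$. Hence there is a continuous map $\pi:M\to\T^2$, with $\pi=z+o(1)$ and $\pi\circ g=B\circ\pi$, whose fibers are the center leaves. We call $(w,\pi)$ the \emph{straightened coordinates}. In them $g$ is a skew product over $B$. We write $D_wg$ for its derivative along the fibers, which is $Dg|_{E^c}$ read through $dw$. It satisfies $D_wg=DS+o(1)$ and $\|(D_wg)^{\pm1}\|\le2\Lambda$.

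The lift of $\pi$ is at bounded distance from $z$. It therefore maps each strong leaf homeomorphically onto an eigenline of $B$. Let $\Phi^u_t$ and $\Phi^s_s$ be the flows along the strong leaves that translate $\pi$ by $(t,0)$ and $(0,s)$, in the coordinates $(z^u,z^s)$. They send fibers to fibers, and
\[
g\circ\Phi^u_t=\Phi^u_{\mu t}\circ g,\qquad g\circ\Phi^s_s=\Phi^s_{s/\mu}\circ g.
\]
Let $l_p(t)$ and $l^*_p(s)$ be the lengths of the segments $[p,\Phi^u_tp]$ and $[p,\Phi^s_sp]$. Iterating until the segment has unit size, we get
\begin{equation}\label{length}
K^{-1}t^{1+\eps}\le l_p(t),\ l_p^*(t)\le Kt^{1-\eps}\qquad(0\le t\le1).
\end{equation}

\begin{lemma}\label{regular}
\begin{enumerate}
\item The change to straightened coordinates, its inverse and $D_wg$ are $(1-C\eps)$-H\"older.
\item The flows $\Phi^u,\Phi^s$ are $C^1$ along the fibers. For bounded times, they and their fiber derivatives are H\"older in point and time, with a structural exponent, and their fiber Jacobians are $1+o(1)$.
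\item There is an $\alpha$-H\"older vector field $Y^u$ such that the point at length $\ell\le 1$ from $p$, in the direction of $X^u$, is $p+\ell X^u(p)+\frac12\ell^2Y^u(p)+O(K\ell^{2+\alpha})$.
\end{enumerate}
All the H\"older constants are at most $K$.
\end{lemma}

\begin{proof}
1. If $d(p,p')\le(2\mu)^{-n}$, the lifted orbits stay within distance $K$ for times $|k|\le n$. Hence $|\pi p-\pi p'|\le K\mu^{-n}$. For the inverse, move $p$ to the fiber of $p'$ with the two flows and use (\ref{length}). The statement on $D_wg$ follows from the regularity of $E^c$.

2. In straightened coordinates, let $\tau_s$ be the translation of the base by $(0,s)$, and put $\Phi^{(n)}=g^{-n}\circ\tau_{s\mu^{-n}}\circ g^n$. By (\ref{length}), $\Phi^{(n)}$ is within $K(2\Lambda)^n\mu^{-n/2}$ of $\Phi^s_s$. Along the fibers, $g^{-1}\circ\tau_{s/\mu}\circ g$ is $K|s|^{1/2}$-close to $\tau_s$ in $C^1$, and $g^{\pm n}$ has $C^{1+1/2}$-norm at most $K\Lambda^{Cn}$. So the fiberwise $C^1$-distance from $\Phi^{(n)}$ to $\Phi^{(n+1)}$ is at most $K\Lambda^{Cn}\mu^{-n/4}$. By the chain rule, $\Phi^{(n)}$ and $D_w\Phi^{(n)}$ are $\frac14$-H\"older in point and time with constant $K\mu^n$. Now apply remark \ref{series}, recalling that $\det DS=1$.

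3. The leaves are $C^2$ with bounded curvature. Let $Y^u$ be the second derivative of their parametrization by length, so $Y^u\in\ker dz^u$. Invariance gives
\[
(J^u)^2\,Y^u\circ g=Dg\,Y^u+D^2g(X^u,X^u)\pmod{E^{uu}}.
\]
On $TM/E^{uu}\simeq\ker dz^u$, the norm of $Dg^k$ is at most $K(2\Lambda)^k$. Solving along the backward orbit, we write $Y^u$ as a series whose $k$-th term has $C^\alpha$-norm at most $K\Lambda^{Ck}\mu^{(\alpha-2)k}$.
\end{proof}

\begin{lemma}[Distortion]\label{dist}
\begin{enumerate}
\item For $0<\ell\le1$ and $t\in[0,1]$, one has $l_q(\ell t)/l_q(\ell)=t+o(1)$.
\item If $j\geq 0$ and $q'=\Phi^u_tq$ with $0\le t\le\mu^{-j}$, then
\[
J^s_j(q')/J^s_j(q)=1+o(1),\qquad\|D_wg^j(q)\,D_wg^j(q')^{-1}-\Id\|\le\Lambda^C\mu^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On a segment of $\Phi^u$-duration at most $\mu^{-k}$, the oscillations of $\log J^u$ and $\log J^s$ are both $o(1)$ and at most $K\mu^{-k/2}$. So their sum over $k$ is $o(1)$. This proves the estimate on $J^s_j$. It also reduces item 1 to the case $\ell\ge\mu^{-1}$, which follows from $\pi=z+o(1)$.

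By telescoping, the last norm is at most $\sum_{k=1}^j(2\Lambda)^{2k}\|D_wg(g^{j-k}q)-D_wg(g^{j-k}q')\|$. The $k$-th difference is at most $K\mu^{-k/2}$, and also at most $C\Lambda\mu^{-k}+o(1)$. Apply remark \ref{series}(b).
\end{proof}

We will use the maps
\[
\Psi_{t,s}=\Phi^u_{-t}\circ\Phi^s_{-s}\circ\Phi^u_t,\qquad H_{t,s}=\Psi_{t,s}\circ\Phi^s_s\qquad(|t|,|s|\le1).
\]
The map $H_{t,s}$ preserves each fiber; it is the holonomy around a quadrilateral. We also use the functions
\[
\rho^s(p,s)=\prod_{k\ge0}\frac{J^u(g^k\Phi^s_sp)}{J^u(g^kp)},\qquad
\rho^u_p(q)=\prod_{k\ge1}\frac{J^u(g^{-k}p)}{J^u(g^{-k}q)},\qquad
Q\varphi(p)=\int_{[p,\Phi^u_1p]}\varphi\,\rho^u_p\,dl,
\]
where $q\in[p,\Phi^u_1p]$ and $\varphi$ is Lipschitz. By lemma \ref{regular} and remark \ref{series}(a), all these objects, as well as $D_w\Psi^{\pm1}$ and $D_wH$, are H\"older in all their variables with a structural exponent. \emph{We fix a structural $\gamma\le\alpha/2$ smaller than half of all these exponents and of those in lemma \ref{regular}.}

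\subsection{The norms and the main estimate}

From now on, $\|\cdot\|_2$ and $\int_M$ refer to the normalized Lebesgue measure \emph{of the straightened coordinates}. For this measure $g$ and the two flows have Jacobian $1+o(1)$ over bounded times.

Let $\beta<\gamma/4$ be a small positive structural constant, which is fixed in section \ref{proofkey}. For a continuous $\varphi:M\to\mathbb C$ and an interval $I$, put
\[
A_I\varphi=\frac1{|I|}\int_I\varphi\circ\Phi^u_t\,dt,\qquad A_\ell=A_{[0,\ell]},
\]
\[
\|\varphi\|_-=\sup_{0<\ell\le1}\ell^\beta\|A_\ell\varphi\|_2,\qquad
[\varphi]=\sup_{p,\ 0<|s|\le1}\frac{|\rho^s(p,s)\varphi(\Phi^s_sp)-\varphi(p)|}{|s|^\gamma},
\]
and $\|\varphi\|_*=\|\varphi\|_-+[\varphi]$. Observe that
\begin{equation}\label{AI}
\|A_I\varphi\|_2\le2|I|^{-\beta}\|\varphi\|_-\qquad\text{for }I\subset[0,1].
\end{equation}

\begin{proposition}\label{key}
There is an orthogonal projection $\Pi$ onto finitely many Fourier modes such that, for all $g$ near $f$ and all continuous $\varphi$,
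\[
\|(\Id-\Pi)A_1\varphi\|_2\le\mu^{-\beta}\|\varphi\|_*.
\]
\end{proposition}

\section{Stable ergodicity of the system $f$}\label{access}

In this section we prove item 1 of the main theorem. For $g$ that is $C^1$-close to $f$, the fields $X^u,X^s$ are continuous and uniquely integrable. Their flows converge to those of $f$ as $g\to f$ in $C^1$. For $t,s\in[0,2\pi]$ consider the loop
\[
\mathcal L_{t,s}=\exp(-sX^s)\circ\exp(-tX^u)\circ\exp(sX^s)\circ\exp(tX^u).
\]

\begin{lemma}\label{loop}
For $g=f$, the loop $\mathcal L_{t,s}$ preserves each fiber and moves $w=(x,y)$ by $\mu^{-1}\Delta_w(t,s)+O(\Lambda^C\mu^{-2})$, where
\[
\Delta_w(t,s)=\Big(-t\big(DV(y+sa)-DV(y)\big)a,\ \ s\big(DV(x+ta)-DV(x)\big)a\Big).
\]
The convex hull of the vectors $\pm\Delta_w(t,s)$ contains the ball of radius $1/\Lambda$.
\end{lemma}

\begin{proof}
In the base, the four moves are translations that cancel. By (\ref{Z}), the fiber coordinate stays within $O(\Lambda/\mu)$ of the rectangle with vertices $(x,y)$, $(x+ta,y)$, $(x+ta,y+sa)$, $(x,y+sa)$. Integrating (\ref{Z}) along the four sides gives the formula.

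Since $a\in\Z^d$, the second component of $\Delta_w(2\pi,s)$ and the first component of $\Delta_w(t,2\pi)$ vanish. By (H2), each unit covector takes a value of modulus at least $1/\Lambda$ on one of these vectors.
\end{proof}

\begin{proof}[Proof of item 1]
Fix $p=(w,z)$. Choose $(t_i,s_i)$, $1\le i\le2d$, so that the vectors $\Delta_i=\Delta_w(t_i,s_i)$ have determinant of maximal modulus. By Cramer's rule, every $\Delta_w(t,s)$ has its coordinates in the basis $(\Delta_i)$ in $[-1,1]$. By lemma \ref{loop}, so does every vector of norm at most $1/\Lambda$.

For an integer $k\ge0$ and $0\le\lambda\le1$, put
\[
\mathcal L_i(\pm(k+\lambda))=\mathcal L_{\lambda t_i,\lambda s_i}^{\pm1}\circ\mathcal L_{t_i,s_i}^{\pm k}.
\]
This is a continuous family indexed by $\R$. For $v\in[-2d-3,2d+3]^{2d}$ and $t,s\in[-\delta,\delta]$, define on the universal cover
\[
\Gamma_g(v,t,s)=\exp(tX^u)\circ\exp(sX^s)\circ\mathcal L_{2d}(v_{2d})\circ\dots\circ\mathcal L_1(v_1)(p).
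\]
Its image lies in the accessibility class of $p$ for $g$. Use linear coordinates centered at $p$, given by the basis $(\mu^{-1}\Delta_i)$ in the fiber and by $(z^u,z^s)$ in the base.

First let $g=f$ and $t=s=0$. At most $C$ loops are performed, all starting within $O(\Lambda/\mu)$ of $w$. Up to a total error $O(\Lambda^C/\mu)$, each complete loop adds plus or minus a basis vector, and each of the at most $2d$ incomplete loops changes each coordinate by at most $1$. So the $i$-th coordinate of $\Gamma_f(v,0,0)$ differs from $v_i$ by at most $2d+2$.

The base coordinates of $\Gamma_f(v,t,s)$ are $(t,s)$. Hence, for small $\delta$, each coordinate of $\Gamma_f$ is positive on the corresponding upper face of the parameter box and negative on the lower face. These inequalities persist, with a uniform margin, for $g$ that is $C^1$-close to $f$. By the Poincar\'e--Miranda theorem, the image of $\Gamma_g$ contains a neighborhood $O_p$ of $p$ that does not depend on $g$.

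Finitely many $O_p$ cover the connected manifold $M$. So every $g$ in a $C^1$-neighborhood of $f$ is accessible. These maps are center bunched because $(2\Lambda)^2<\mu/2$, and theorem \ref{thbw} applies.
\end{proof}

\section{Equidistribution of the strong unstable manifolds}\label{equidist}

In this section and the next one we assume proposition \ref{key}. Let $\mathcal B$ be the completion, for $\|\cdot\|_*$, of the continuous functions with finite norm. Define
\[
L\varphi=\frac{\mu}{J^u}\,\varphi\circ g.
\]

\begin{lemma}\label{ly}
One has $\|L\varphi\|_*\le C\mu^{-\beta}\|\varphi\|_*+C\|A_1\varphi\|_2$. The essential spectral radius of $L$ on $\mathcal B$ is at most $C\mu^{-\beta}$.
\end{lemma}

\begin{proof}
The identity $\rho^s(p,s)/J^u(\Phi^s_sp)=\rho^s(gp,s/\mu)/J^u(p)$ gives
\begin{equation}\label{scontr}
[L\varphi]\le2\mu^{-\gamma}[\varphi].
\end{equation}
Next, $A_\ell(\varphi\circ g)=(A_{\mu\ell}\varphi)\circ g$. If $\mu\ell\le1$, then $\ell^\beta\|A_{\mu\ell}\varphi\|_2\le\mu^{-\beta}\|\varphi\|_-$. Otherwise, cut $[0,\mu\ell]$ into unit intervals and a remainder to get
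\[
\|A_{\mu\ell}\varphi\|_2\le2\|A_1\varphi\|_2+2(\mu\ell)^{-1}\|\varphi\|_-,
\]
and note that $\ell^\beta(\mu\ell)^{-1}\le\mu^{-\beta}$. Finally, by interpolation, $\mu/J^u-1$ has $C^{2\beta}$-norm $o(1)$ along the orbits of $\Phi^u$. By lemma \ref{young} and (\ref{AI}), multiplication by this function has norm $o(1)$ for $\|\cdot\|_-$. This proves the inequality.

With proposition \ref{key}, it gives $\|L\varphi\|_*\le C\mu^{-\beta}\|\varphi\|_*+C\|\Pi A_1\varphi\|_2$, where $\Pi A_1$ has finite rank. Iterating, the image of the unit ball by $L^n$ is covered by finitely many balls of radius $3(C\mu^{-\beta})^n$. Nussbaum's formula \cite{nu} gives the bound on the essential spectral radius.
\end{proof}

The next lemma transfers the mixing of $f$ to $g$. It is in the spirit of \cite{kl}, but we argue directly because $\mathcal B$ depends on $g$.

\begin{lemma}\label{simple}
For $g$ close enough to $f$, the operator $L$ has at most one eigenvalue of modulus at least $1$, counted with algebraic multiplicity.
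\end{lemma}

\begin{proof}
By section \ref{access}, $f$ is mixing. Since $\Pi$ has finite rank, there is $n\ge1$ such that, for $g=f$,
\begin{equation}\label{mix}
\|\Pi A_1(\psi\circ g^n)\|_2\le\mu^{-\beta}\|\psi\|_2\qquad\text{whenever }\Pi\psi=\psi\text{ and }\int_M\psi=0.
\end{equation}
Fix this $n$. By continuity, (\ref{mix}) holds with an extra factor $2$ for $g$ close to $f$. We may also assume that the Jacobians of $g^j$, $j\le n+1$, and of $\Phi^u_t$, $|t|\le2\mu^{n+1}$, lie in $[1/2,2]$. As in the previous proof, for $j\le n+1$,
\[
\|\varphi\circ g^j\|_-\le C\|\varphi\|_-,\qquad\|L^j\varphi-\varphi\circ g^j\|_-\le o(1)\|\varphi\|_-,\qquad\|L^j\varphi\|_*\le C\|\varphi\|_*,
\]
with $C$ independent of $n$. Moreover $\|A_{\mu^n}\varphi-A_{\mu^n}A_1\varphi\|_2\le C\mu^{-n}\|\varphi\|_-$, because only the two ends of the interval contribute. Therefore
\[
\|A_1L^n\varphi-A_1((A_1\varphi)\circ g^n)\|_2\le C\mu^{-\beta}\|\varphi\|_*.
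\]
Applying proposition \ref{key} to $\varphi$ and to $L^n\varphi$, we obtain
\[
\|A_1L^n\varphi-\Pi A_1((\Pi A_1\varphi)\circ g^n)\|_2\le C\mu^{-\beta}\|\varphi\|_*.
\]
Let $\mathcal M=L^{n+1}$. By (\ref{mix}) and lemma \ref{ly}, $\mathcal M$ has norm at most $C\mu^{-\beta}$ on the hyperplane $\int_MA_1\varphi=0$. It has norm at most $C$ on $\mathcal B$.

If the lemma fails, there is an invariant plane on which $|\det\mathcal M|\ge1$. This plane contains a unit vector $\varphi$ of the hyperplane. By the Cayley--Hamilton theorem on the plane, $(\det\mathcal M)\varphi=(\operatorname{tr}\mathcal M-\mathcal M)\mathcal M\varphi$. The right side has norm at most $C\mu^{-\beta}<1$, a contradiction.
\end{proof}

We now pass from $L^2$ to every leaf. Here it matters that the essential spectral radius is much smaller than $\Lambda^{-C}$.

\begin{proposition}\label{everyleaf}
There are $K_g>0$, $\theta_g<1$ and a linear functional $\nu$ on Lipschitz functions such that, for all $p\in M$, $0<\ell\le1$ and $n\ge0$,
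\[
\Big|\int_{[p,\Phi^u_\ell p]}\big(\varphi\circ g^n-\nu(\varphi)\big)\,dl\Big|\le K_g\theta_g^n\|\varphi\|_{\mathrm{Lip}}.
\]
\end{proposition}

\begin{proof}
Since $\rho^u_{g^np}(g^nq)J^u_n(q)=\rho^u_p(q)J^u_n(p)$, a change of variables gives
\[
L^nQ\varphi(p)=\mu^n\int_{[p,\Phi^u_{\mu^{-n}}p]}\varphi\circ g^n\,\rho^u_p\,dl.
\]
This segment has length at most $K\mu^{-n/2}$, and on it $|\rho^u_p-1|\le K\mu^{-n/2}$. By Fubini's theorem,
\begin{equation}\label{fubini}
\ell A_\ell L^nQ\varphi(p)=\int_{[p,\Phi^u_\ell p]}\varphi\circ g^n\,dl+O(K\mu^{-n/2}\|\varphi\|_\infty).
\end{equation}

By lemmas \ref{ly} and \ref{simple}, $L$ has spectral radius less than $1$ on a closed invariant subspace $\mathcal B_0$ of codimension at most one. By (\ref{fubini}), $Q1\notin\mathcal B_0$. So there is a unique number $\nu(\varphi)$ with $\psi:=Q(\varphi-\nu(\varphi))\in\mathcal B_0$. Assume $\|\varphi\|_{\mathrm{Lip}}\le1$, so that $|\nu(\varphi)|\le K_g$. It remains to show that $F_n=\ell A_\ell L^n\psi$ tends to zero uniformly and exponentially fast.

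\begin{claim}
The $C^{\gamma^2}$-norm of $F_n$, in straightened coordinates, is at most $K_g\Lambda^{Cn}$.
\end{claim}

Indeed, $|L^n\psi|\le K_g2^n$, so $F_n$ is $K_g2^n$-Lipschitz along $\Phi^u$. Along the fibers $g^k$ is $(2\Lambda)^k$-Lipschitz, so there $L^n\psi$ and $F_n$ are $\gamma$-H\"older with constant $K_g\Lambda^{Cn}$. Along $\Phi^s$, write $\Phi^u_t\Phi^s_sp=\Phi^s_s\Phi^u_tH_{t,s}p$. By (\ref{scontr}), removing the outer $\Phi^s_s$ changes the value of $L^n\psi$ by at most $K_g2^n|s|^\gamma$. The point $H_{t,s}p$ lies in the fiber of $p$, within $K|s|^\gamma$ of $p$. Any two nearby points are joined by these three kinds of moves, and the claim follows.

By lemma \ref{ly}, there is a monic polynomial $P(X)=\sum P_jX^j$, with all its roots in the open unit disc, such that $\|L^nP(L)|_{\mathcal B_0}\|\le K_g(C\mu^{-\beta})^n$. So $\widetilde F_n=\sum P_jF_{n+j}$ satisfies $\|\widetilde F_n\|_2\le K_g(C\mu^{-\beta})^n$. Interpolating between $L^2$ and $C^{\gamma^2}$,
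\[
\|\widetilde F_n\|_\infty\le K\|\widetilde F_n\|_2^{c}\,\|\widetilde F_n\|_{C^{\gamma^2}}^{1-c}\le K_g\big(\Lambda^C\mu^{-c\beta}\big)^n\le K_g2^{-n}.
\]
Thus $F_n(p)$ solves a linear recurrence with characteristic roots in the open unit disc, bounded initial data and exponentially small forcing. Hence it decays exponentially, uniformly in $p$ and $\ell$.
\end{proof}

\section{The $u$-Gibbs measure and the Bernoulli property}\label{gibbs}

\begin{proof}[Proof of items 2 and 3]
Let $\varphi$ be Lipschitz and let $\Gamma$ be a strong unstable segment. Step functions are dense in $L^1(\Gamma)$. So by proposition \ref{everyleaf}, the integral of $\varphi\circ g^n$ against any absolutely continuous probability on $\Gamma$ tends to $\nu(\varphi)$. By disintegration and invariance, every $u$-Gibbs measure gives $\varphi$ the integral $\nu(\varphi)$. By theorem \ref{thgibbs}, there is exactly one such measure $\nu_g$, and its basin has full volume.

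To prove (\ref{equi}), mollify $\varphi$ at scale $\delta$ and replace $\psi$ by a step function with steps of length $\delta$. The density of arclength with respect to $l$ is H\"older and can be absorbed in $\psi$. For functions of unit norm, and $\alpha'\le 1/2$ as we may assume, the total error is at most $K_g(\delta^{\alpha'}+\delta^{-2}\theta_g^n)$. Take $\delta=\theta_g^{n/3}$.

For exponential mixing, use a partition of unity to assume that $\psi$ is supported in a foliation box. Then apply (\ref{equi}) on each plaque to $\psi$ times the conditional density of $\nu_g$.

If $g$ preserves volume, then $Leb$ is $u$-Gibbs by the absolute continuity of the strong unstable foliation. So $\nu_g=Leb$, and $g$ is Bernoulli by theorem \ref{thdkrh}.

Suppose that $\nu_g$ has full support, and let $O$ be a non-empty open set. By (\ref{equi}), for $n$ large the image by $g^n$ of every unit segment meets $O$. Taking a segment through $g^{-n}p$, we see that the leaf of $p$ meets $O$. So the strong unstable foliation is minimal. The same argument for $g^{-1}$ treats the strong stable foliation.
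\end{proof}

\begin{proof}[Proof of corollary \ref{minimal}]
Every $g$ that is $C^2$-close to $f_N$ has an SRB measure \cite[Theorem D and Corollary 9.6]{cosy}, and this measure has full support \cite[Theorem C]{ob2}. An SRB measure is $u$-Gibbs, so it equals $\nu_g$ and the last paragraph applies. The inverse of $f_N$ is conjugate to the same example with $A^{-1}$ in place of $A$.
\end{proof}

\section{The shape of small quadrilaterals}\label{shape}

\subsection{The templates}

Let $q\in M$ and let $\xi\ne0$ be a linear form on $\R^{2d}$. Let $\omega_{q,\xi}$ be the linear form on $\R^{2d+2}$ that vanishes on $X^u(q)$ and $X^s(q)$, and equals $\xi\circ dw$ on $E^c_q$. With $\xi_j=\xi\circ D_wg^j(q)^{-1}$, we have $\omega_{g^jq,\xi_j}\circ Dg^j(q)=\omega_{q,\xi}$. The two templates are
\[
T_{q,\xi}(t)=\omega_{q,\xi}\big(X^s(\Phi^u_tq)\big),\qquad T^*_{q,\xi}(s)=\omega_{q,\xi}\big(X^u(\Phi^s_sq)\big).
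\]
For a point $p$ with first coordinate $x$, and $\xi=(\zeta,\eta)\in\R^d\times\R^d$, put
\[
h_{p,\xi}(t)=|\xi|^{-1}\langle\eta,(DV(x+ta)-DV(x))a\rangle.
\]
This is a trigonometric polynomial of degree at most $C$, bounded by $C\Lambda$.

\begin{lemma}\label{template}
Let $j\ge0$ and $b=\mu^{-1}J^s_j(q)|\xi_j|$. There is $\varsigma\in\R$ such that, for $t\in[0,1]$,
\[
T_{q,\xi}(\mu^{-j}t)=\varsigma\, l_q(\mu^{-j}t)+b\,\big(h_{g^jq,\xi_j}(t)+O(\Lambda^C\mu^{-1})\big).
\]
\end{lemma}

\begin{proof}
Put $q_i(t)=g^i\Phi^u_{\mu^{-j}t}q$, $q_i=q_i(0)$, $\omega_i=\omega_{q_i,\xi_i}$ and $T_i(t)=\omega_i(X^s(q_i(t)))$. Let $\hat l(t)=l_q(\mu^{-j}t)/l_q(\mu^{-j})$. For $g=f$ we have $T_j(t)=\xi_j(Z^s(q_j(t))-Z^s(q_j))$. So by (\ref{Z}) and continuity in $g$,
\begin{equation}\label{top}
T_j(t)=\mu^{-1}|\xi_j|\big(h_{q_j,\xi_j}(t)+O(\Lambda^C\mu^{-1})\big).
\end{equation}

Let $i=j-k$ with $1\le k\le j$, and let $\ell_i=l_{q_i}(\mu^{-k})$. Write $N_i=D^2g(q_i)(X^u(q_i),X^s(q_i))$. The invariance of $X^s$ gives
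\[
T_i=J^s(q_i)\,T_{i+1}-\ell_i\,\omega_{i+1}(N_i)\,\hat l+E_i,
\]
where
\begin{align*}
E_i(t)={}&\big(J^s(q_i(t))-J^s(q_i)\big)T_{i+1}(t)\\
&-\omega_{i+1}\Big(\big(Dg(q_i(t))-Dg(q_i)\big)X^s(q_i(t))-\ell_i\hat l(t)N_i\Big).
\end{align*}
Therefore $T_0$ is a multiple of $\hat l$ plus
\[
J^s_j(q)\Big(T_j+\sum_{k=1}^j\frac{E_{j-k}}{J^s_k(q_{j-k})}\Big).
\]
By (\ref{top}), it suffices to bound the sum by $\Lambda^C\mu^{-2}|\xi_j|$. We estimate its terms in two ways.

The segment $[q_i,q_i(t)]$ has length $\ell_i(\hat l(t)+O(K\mu^{-k(1-C\eps)}))$, by the H\"older continuity of $J^u$ along the backward orbit. Also $T_{i+1}(0)=0$, the functions $J^s$ and $X^{u},X^s$ are $(1-C\eps)$-H\"older, and $D^2g$ is $\alpha$-H\"older. So Taylor's formula gives $|E_i|\le K\Lambda^{Ck}\mu^{-k(1+\alpha)}|\xi_j|$. The $k$-th term of the sum is thus at most $K\mu^{-k\alpha/2}|\xi_j|$.

Now let $g=f$. Then $J^s$ is constant, $\ell_i\hat l(t)=\mu^{-k}t$, and $Df$ varies only through $DV(x)$, which acts on the $x$-component of $X^s$. That component is $O(\mu^{-1})$ by (\ref{Z}). By (\ref{Zeq}), $Z^u$ is $C$-Lipschitz along unstable leaves. By (\ref{Zeq}) again, the largest oscillation $o_k$ of $Z^s$ on an unstable segment of length $\mu^{-k}$ satisfies
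\[
o_0\le C\Lambda\mu^{-1},\qquad o_k\le C\Lambda\mu^{-1}(\mu^{-k}+o_{k-1}),
\]
so $o_k\le(C\Lambda/\mu)^{k+1}$. Hence
\[
|E_i|\le C\Lambda|\xi_{i+1}|(\mu^{-2k-1}+\mu^{-k}o_k)\le\Lambda^{Ck}\mu^{-2k-1}|\xi_j|.
\]
For general $g$ we have $\hat l(t)=t+o(1)$. So for each fixed $k$, the $k$-th term is at most $(\Lambda^{Ck}\mu^{-k-1}+o(1))|\xi_j|$. Remark \ref{series}(b) concludes the proof.
\end{proof}

\subsection{Good cells}

Fix $q$, $\xi$ and $r=\mu^{-n}$, with $n$ larger than a constant depending only on $f$. Write $T=T_{q,\xi}$. A \emph{cell of level $j$} is an interval $I=[t_0,t_0+\mu^{-j}]\subset[0,2r]$ with $\mu^{-j}\ge r^{10}$. Apply lemma \ref{template} at the point $q_I=\Phi^u_{t_0}q$, with the same $\xi$. Call $b_I$, $h_I$ and $\xi_I=(\zeta_I,\eta_I)$ the resulting number $b$, polynomial and covector $\xi_j$. The cell is \emph{good} if $|\eta_I|\ge|\xi_I|/(10\Lambda)$.

\begin{lemma}\label{cells}
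Let $I$ be a cell of level $j$, and let $I'\subset I$ be a cell of level $j+1$.
\begin{enumerate}
\item $K^{-1}|\xi||I|^{1+C\eps}\le b_I\le|\xi|$ and $\Lambda^{-C}\le\mu\, b_{I'}/b_I\le\Lambda^C$.
\item On $I$, the function $T$ is an affine function of $l_q$ plus $b_I\widehat T_I$. With $I$ rescaled to $[0,1]$, one has $\widehat T_I=h_I+O(\Lambda^C\mu^{-1})$.
\item If $I$ is good, then $\osc h_I\ge\Lambda^{-C}$. If $I$ is not good, then $I'$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the bounds on $J^s$ and $D_wg$ and from lemma \ref{dist}. For item 2, observe that
\[
T(t_0+t)-T(t_0)-T_{q_I,\xi}(t)=(\omega_{q,\xi}-\omega_{q_I,\xi})\big(X^s(\Phi^u_tq_I)-X^s(q_I)\big).
\]
This is at most $K|\xi|r^{1/2}|I|^{1-C\eps}$, which is less than $b_I/\mu$ because $|I|\ge r^{10}$ and $r$ is small. Now use lemma \ref{template}.

The first part of item 3 follows from (H2) and equivalence of norms on trigonometric polynomials. For the second part, note that $(\zeta,\eta)\circ(DS)^{-1}=(-\eta,\zeta+\eta\,DV)$. If $I$ is not good, lemma \ref{dist} then gives $|\eta_{I'}|\ge|\xi_I|/2$ and $|\xi_{I'}|\le4\Lambda|\xi_I|$.
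\end{proof}

\begin{lemma}\label{sublevel}
\begin{enumerate}
\item Let $\widetilde T$ be $T$ plus any affine function of $l_q$. For every interval $J\subset[0,r]$ with $|J|\ge r^9$, and every $\lambda\in\R$,
\[
|\{t\in J:|\widetilde T(t)-\lambda|\le\mu^{-10}\osc_J\widetilde T\}|\le\mu^{-c}|J|.
\]
\item If $I$ is a cell with $|I|\ge r/\mu$, then $|\widehat T_I(t)-\widehat T_I(t')|\le\mu^2(|t-t'|+r)^{1/2}$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\mu^{-j-1}<|J|\le\mu^{-j}$, and let $I\supset J$ be a cell of level $j$. On $I$, the function $\widetilde T$ is affine in $l_q$ up to $O(\Lambda^Cb_I)$. Let $\Omega$ be the oscillation of this affine part on $J$.

Suppose $\Omega\ge\mu b_I$. By lemma \ref{dist}, with $J$ rescaled to $[0,1]$, we have $\widetilde T/\Omega=\mathrm{const}\pm t+O(\Lambda^C/\mu)$. The estimate follows.

Otherwise $\osc_J\widetilde T\le2\mu b_I$. Pack $J$ with cells of level $j+2$, and pack those that are not good with cells of level $j+3$. This covers all but a proportion $2/\mu$ of $J$ by good cells $I'$ with disjoint interiors, and $b_{I'}\ge\mu^{-4}b_I$. On such a cell, the affine part of $\widetilde T$ has oscillation at most $3\mu^5b_{I'}$. By lemma \ref{dist}, it is affine in $t$ up to $o(1)b_{I'}$. So on the part of our set inside $I'$, the polynomial $h_{I'}$ is within $\Lambda^C/\mu$ of a fixed affine function. Apply lemma \ref{vdc}.

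2. Let $o_k$ be the largest oscillation of $\widehat T_I$ on a subinterval of length $\mu^{-k}\ge r^2$. On such an interval, $\widehat T_I$ is affine in $l_q$ up to $\Lambda^C(\Lambda^C/\mu)^k$. A subinterval $\mu$ times shorter carries at most a proportion $2/\mu$ of its $l$-length. Hence $o_0\le\Lambda^C$ and $o_{k+1}\le2o_k/\mu+\Lambda^C(\Lambda^C/\mu)^k$. By induction $o_k\le\mu^{1-k/2}$.
\end{proof}

By symmetry, the same statements hold for $T^*$ and $l^*$.

\subsection{The gap of a quadrilateral}

We work in straightened coordinates and fix a base point $z$. The map $\Psi_{t,s}$ sends the fiber over $z+(0,s)$ to the fiber over $z$. We regard it as a diffeomorphism $w\mapsto w+\delta_{t,s}(w)$ of $F$. Since $\Psi_{t,0}=H_{t,0}=\Id$, the maps $\delta_{t,s}$ and $H_{t,s}-\Id$ are $K|s|^\gamma$-Lipschitz in $w$.

\begin{lemma}\label{quad}
Let $p=(w,z)$, $r=\mu^{-n}$, $q=g^{-n}p$ and $\xi'=\xi\circ D_wg^n(q)$. For $t\in[0,1]$ and $s\in[0,r^2]$, one has $|\delta_{t,s}(w)|\le Kr^{2-C\eps}$ and
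\[
\xi\big(\delta_{t,s}(w)-\delta_{0,s}(w)\big)=l_q(rt)\,T^*_{q,\xi'}(s/r)-l^*_q(s/r)\,T_{q,\xi'}(rt)+O\big(K|\xi|r^{2+\gamma/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Put $t'=rt$ and $s'=s/r$; both lie in $[0,r]$. Consider the points
\[
q_1=\Phi^u_{t'}q,\qquad q_2=\Phi^s_{s'}q,\qquad q_{12}=\Phi^s_{s'}q_1,\qquad q_{21}=\Phi^u_{t'}q_2,
\]
and the lengths $\ell_1=l_q(t')$, $\ell_1'=l_{q_2}(t')$, $\ell_2=l^*_q(s')$, $\ell_2'=l^*_{q_1}(s')$. These lengths are at most $Kr^{1-\eps}$. In the original coordinates, item 3 of lemma \ref{regular} gives
\begin{align*}
q_{21}-q_{12}={}&\ell_1'X^u(q_2)-\ell_1X^u(q)-\ell_2'X^s(q_1)+\ell_2X^s(q)\\
&+\tfrac12(\ell_1'^2-\ell_1^2)Y^u(q)-\tfrac12(\ell_2'^2-\ell_2^2)Y^s(q)+O(Kr^{2+\alpha-C\eps}).
\end{align*}
In particular $q_{21}-q_{12}=(\ell_1'-\ell_1)X^u(q)-(\ell_2'-\ell_2)X^s(q)+O(Kr^{2-C\eps})$. The two points lie in one center leaf, so their difference makes an angle at most $Kr^{1-C\eps}$ with $E^c_q$. It follows that $|q_{21}-q_{12}|$ and $|\ell_i'-\ell_i|$ are at most $Kr^{2-C\eps}$. Applying $\omega_{q,\xi'}$ to the expansion, we get
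\[
\xi'\big(w(q_{21})-w(q_{12})\big)=\ell_1T^*_{q,\xi'}(s')-\ell_2T_{q,\xi'}(t')+O(K|\xi'|r^{2+\alpha-C\eps}).
\]

The map $\Phi^u_{-t'}\circ\Phi^s_{-s'}$ sends $q_{12}$ to $q$ and $q_{21}$ to $H_{t',s'}q$. Its fiber derivative is $\Id+O(Kr^\gamma)$. Then $g^n$ sends these two points to $p$ and $H_{t,s}p$. Along the fibers, $g^n$ has $C^{1+1/2}$-norm at most $Kr^{-C\eps}$, and $|\xi'|\le r^{-C\eps}|\xi|$. This proves both assertions with $(H_{t,s}-\Id)(w)$ in place of $\delta_{t,s}(w)$ and of $\delta_{t,s}(w)-\delta_{0,s}(w)$.

Finally, $\delta_{t,s}(w)-\delta_{0,s}(w)=(H_{t,s}-\Id)(w+\delta_{0,s}(w))$. We have $|\delta_{0,s}|\le Kr^{2-C\eps}$ by (\ref{length}), and $H_{t,s}-\Id$ is $Kr^{2\gamma}$-Lipschitz. The lemma follows.
\end{proof}

\section{Proof of proposition \ref{key}}\label{proofkey}

Let $\kappa=\gamma/10$. The letter $R$ denotes a frequency larger than a constant depending only on $f$. Let $r=\mu^{-n}$ be the largest power of $\mu$ such that
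\[
\sigma:=r^2\le R^{-1+\kappa}.
\]

\subsection{The estimate for a single frequency}

Given $p=(w,z)$, a covector $\xi$ with $R/4\le|\xi|\le4R$, and a continuous $u:[0,1]\to\mathbb C$, put
\[
\Theta(t,s)=\xi(\delta_{t,s}(w)),\qquad U_I(s)=\frac1{|I|}\int_Ie^{i\Theta(t,s)}u(t)\,dt.
\]

\begin{lemma}\label{scalar}
If the structural constant $\beta$ is small enough, there are countably many intervals $I\subset[0,1]$ and weights $m_I\ge0$, independent of $g,R,p,\xi,u$, such that $\sum m_I|I|^{-2\beta}\le\mu^{-4\beta}$ and
\[
\int_0^\sigma|U_{[0,1]}(s)|^2ds\le\sum_Im_I\int_0^\sigma|U_I(s)|^2ds.
\]
\end{lemma}

\begin{proof}
Take $q,\xi'$ as in lemma \ref{quad}. Then $K^{-1}R^{1-C\eps}\le|\xi'|\le KR^{1+C\eps}$, and the error in that lemma is at most $KR^{-\kappa}$. Let $I_0\subset[0,1]$ have length $1$ or $\mu^{-1}$, and suppose that $rI_0$ is a good cell for $T_{q,\xi'}$. Denote by $\mathcal D_k(I_0)$ the set of its $2^k$ dyadic subintervals of generation $k$. We first prove that
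\begin{equation}\label{goodcell}
\int_0^\sigma|U_{I_0}|^2\le\mu^{-c}\sum_{k\ge0}2^{-ck}\,2^{-k}\sum_{I\in\mathcal D_k(I_0)}\int_0^\sigma|U_I|^2.
\end{equation}

\emph{The phase.} Rescale $I_0$ to $[0,1]$, and replace the variable $s$ by $s/r\in[0,r]$. Write $b,h,\widehat T$ for the data of the cell $rI_0$, and $\hat l$ for its normalized length function. By lemmas \ref{quad} and \ref{cells},
\begin{equation}\label{phase}
\Theta(t,s)=\Theta_0(s)+\tau(s)\,\hat l(t)-\lambda(s)\,\widehat T(t)+O(KR^{-\kappa}).
\end{equation}
Here $\lambda=b\,l_q^*$, and $\tau$ is a positive multiple of $T^*_{q,\xi'}$ plus a multiple of $l^*_q$. The first coefficient is the length of the cell. The second is, up to sign, the oscillation of the affine part of $T_{q,\xi'}$ on the cell, which is at most $K|\xi'|$. So $\lambda$ and $\tau$ are $\frac12$-H\"older with constant $R^2$. By lemma \ref{cells} and (\ref{length}), $\lambda(r)\ge K^{-1}R^{\kappa-C\eps}>\mu$.

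\emph{A partition.} Going through $[0,r]$ from the left, make a cut each time that, since the previous cut, the oscillation of $\lambda$ reaches $\mu^{1/4}$ or that of $\tau$ reaches $\mu^{11}$. Merge the last incomplete piece with its neighbor. Each resulting interval $J$ satisfies
\[
\osc_J\lambda\le2\mu^{1/4},\qquad\osc_J\tau\le2\mu^{11},
\]
and either $\osc_J\lambda\ge\mu^{1/4}$ or $\osc_J\tau\ge\mu^{11}$. In particular $|J|\ge R^{-4}\ge r^9$. Fix $J$ and $s_0\in J$, and put
\[
v_s=e^{i(\Theta(\cdot,s)-\Theta(\cdot,s_0))},\qquad u_0=e^{i\Theta(\cdot,s_0)}u,\qquad\text{so that}\quad U_{I_0}(s)=\int_0^1v_su_0.
\]

\emph{Almost orthogonality.} For $s,s'\in J$, write $\bar\lambda=\lambda(s)-\lambda(s')$ and $\bar\tau=\tau(s)-\tau(s')$. Since $\hat l=t+o(1)$ and $\widehat T=h+O(\Lambda^C/\mu)$, formula (\ref{phase}) gives
\[
|\langle v_s,v_{s'}\rangle|\le\Big|\int_0^1e^{i(\bar\tau t-\bar\lambda h(t))}dt\Big|+\mu^{-1/2}.
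\]
If $|\bar\lambda|\ge\mu^{1/8}$, this is at most $\mu^{-c}$ by lemma \ref{vdc}, since the cell is good. If $|\bar\tau|\ge\mu$, the same bound follows from an integration by parts, since $|\bar\lambda h'|\le\Lambda^C\mu^{1/4}$.

For each $s$, one of these two inequalities holds for all $s'$ outside a proportion $\mu^{-c}$ of $J$. When $\osc_J\lambda\ge\mu^{1/4}$ this follows from item 1 of lemma \ref{dist}. When $\osc_J\tau\ge\mu^{11}$ it follows from item 1 of lemma \ref{sublevel}, applied to $T^*$. Hence $|J|^{-1}\int_J|\langle v_s,v_{s'}\rangle|ds'\le\mu^{-c}$ for every $s\in J$. Schur's test gives
\begin{equation}\label{bessel}
\frac1{|J|}\int_J\Big|\int_0^1v_s\phi\Big|^2ds\le\mu^{-c}\|\phi\|^2_{L^2}\qquad\text{for all }\phi\in L^2[0,1].
\end{equation}

\emph{Regularity.} By lemma \ref{dist}, $\hat l$ varies by at most $(2/\mu)^k$ on intervals of length $\mu^{-k}$. Together with (\ref{phase}) and item 2 of lemma \ref{sublevel}, this gives
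\[
|v_s(t)-v_s(t')|\le\mu^{13}|t-t'|^{1/2}+R^{-\kappa/2}.
\]
The H\"older continuity of $\Psi$ also gives the bound $R^2|t-t'|^\gamma$. We use the first bound when $|t-t'|\ge R^{-4/\gamma}$, and the second otherwise. So $v_s$ is $\gamma_1$-H\"older with constant $\mu^{14}$, where $\gamma_1=\kappa\gamma/8$.

\emph{Summation.} Let $\mathbb E_k$ be the conditional expectation on the dyadic intervals of generation $k$. Let $k_0$ be the least integer with $2^{\gamma_1k_0/2}\ge\mu^{16}$, so that $2^{k_0}\le\mu^C$. Write
\[
u_0=\mathbb E_{k_0}u_0+\sum_{k>k_0}(\mathbb E_k-\mathbb E_{k-1})u_0.
\]
To the first term apply (\ref{bessel}). The $k$-th term has zero mean on each interval of generation $k-1$, so its integral against $v_s$ is at most $2\mu^{14}2^{-\gamma_1k}\|\mathbb E_ku_0\|_{L^2}$. After decreasing $c$, we get
\[
\Big(\frac1{|J|}\int_J|U_{I_0}|^2\Big)^{1/2}\le\mu^{-c}\sum_{k\ge k_0}2^{-ck}\|\mathbb E_ku_0\|_{L^2}.
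\]
Now $\|\mathbb E_ku_0\|^2_{L^2}=2^{-k}\sum_{I\in\mathcal D_k(I_0)}|U_I(s_0)|^2$. Apply the Cauchy--Schwarz inequality, integrate over $s_0\in J$ and sum over $J$. This proves (\ref{goodcell}).

\emph{The weights.} If $[0,r]$ is a good cell, use (\ref{goodcell}) with $I_0=[0,1]$. If it is not, then by lemma \ref{cells} the estimate (\ref{goodcell}) holds for each $I_i=[(i-1)/\mu,i/\mu]$, $1\le i\le\lfloor\mu\rfloor$. Let $I_*$ be the remaining interval, of length less than $\mu^{-1}$. By convexity,
\[
|U_{[0,1]}|^2\le\mu^{-1}\sum_i|U_{I_i}|^2+|I_*|\,|U_{I_*}|^2.
\]
Add the weights arising in the two cases. For $\beta<c/4$, they satisfy
\[
\sum m_I|I|^{-2\beta}\le C\mu^{-c+2\beta}+\mu^{-1+2\beta}.
\]
The constant $c$ does not depend on $\beta$. So the sum is at most $\mu^{-4\beta}$ when $\beta$ is small.
\end{proof}

We now fix $\beta\le\kappa\gamma/8$ such that lemma \ref{scalar} holds.

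\subsection{High frequencies along the center}

Fix a smooth $\chi\ge0$ supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{R\in2^\Z}\chi(\xi/R)^2=1$ for $\xi\neq0$. Let $P_R$ be the Fourier multiplier $\chi(\xi/R)$ in the variable $w$. On periodic functions on $\R^{2d}$ it is the convolution with $\mathcal K_R=R^{2d}\mathcal K(R\,\cdot)$, where $\mathcal K$ is a Schwartz function.

Assume $\|\varphi\|_*\le1$. For a base point $z$, let $u_t(w)=\varphi(\Phi^u_t(w,z))$. Since $\Phi^u_t=\Phi^s_s\circ\Phi^u_t\circ\Psi_{t,s}$, the definition of $[\varphi]$ gives
\begin{equation}\label{transport}
(A_I\varphi)(\cdot,z+(0,s))=\frac1{|I|}\int_I\mathcal V_{t,s}u_t\,dt+O(K|s|^\gamma),
\end{equation}
where
\[
\mathcal V_{t,s}u(w)=\frac{u(\Psi_{t,s}w)}{\rho^s(\Phi^u_t(\Psi_{t,s}w,z),s)}.
\]

We compare $\mathcal V_{t,s}$ with a translation on small windows. Fix a Schwartz function $\vartheta$ on $\R^{2d}$, with $L^2$-norm $1$ and with Fourier transform supported in the unit ball. Let $\varrho=R^{-1+3\kappa}$ and $\vartheta_\varrho(v)=\varrho^{-d}\vartheta(v/\varrho)$. Define
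\[
\mathcal Wu(w,v)=\vartheta_\varrho(v)u(w+v),\qquad\mathcal T_{t,s}U(w,v)=U(w,v+\delta_{t,s}(w)).
\]
Then $\mathcal W:L^2(F)\to L^2(F\times\R^{2d})$ is an isometry and $\mathcal T_{t,s}$ is unitary. The Fourier transform of $\mathcal WP_Ru$ in $v$ is supported in $\{R/4\le|\xi|\le4R\}$.

\begin{lemma}\label{freeze}
For $t,t'\in[0,1]$ and $s\in[0,\sigma]$, the operators $\mathcal E_{t,s}=\mathcal WP_R\mathcal V_{t,s}-\mathcal T_{t,s}\mathcal WP_R$ satisfy
\[
\|\mathcal E_{t,s}\|\le KR^{-\kappa},\qquad\|\mathcal E_{t,s}-\mathcal E_{t',s}\|\le KR^{-\kappa/2}|t-t'|^{2\beta}.
\]
\end{lemma}

\begin{proof}
We omit the indices and take $u$ of norm one. Recall that $\delta$ is $K\sigma^\gamma$-Lipschitz. By lemma \ref{quad}, $|\delta|\le R^{-1+2\kappa}$. We go from $\mathcal WP_R\mathcal Vu$ to $\mathcal T\mathcal WP_Ru$ in three steps.

First, $(P_Ru)(\Psi w)=\int\mathcal K_R(\Psi w-\Psi w')\det D\Psi(w')\,u(\Psi w')dw'$. So $P_R\mathcal Vu-(P_Ru)\circ\Psi$ is obtained from $u\circ\Psi$ through a kernel bounded by $K\sigma^\gamma R^{2d}(1+R|w-w'|)^{-2d-1}$. Its norm is at most $K\sigma^\gamma$.

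Second, fix $v$. The maps $w\mapsto\Psi(w+v)$ and $w\mapsto w+v+\delta(w)$ differ by at most $K\sigma^\gamma|v|$. Their convex combinations are diffeomorphisms of $F$ with Jacobian close to $1$, and $\nabla P_Ru$ has norm at most $2R$. So the compositions of $P_Ru$ with the two maps differ by at most $K\sigma^\gamma|v|R$ in $L^2(F)$. After integration against $|\vartheta_\varrho|^2$, the cost is $K\sigma^\gamma\varrho R\le KR^{-\kappa}$.

Third, replace $\vartheta_\varrho(v)$ by $\vartheta_\varrho(v+\delta(w))$. After the change of variable $v\mapsto v-\delta(w)$, the square of the cost is
\[
\iint|\vartheta_\varrho(v-\delta(w))-\vartheta_\varrho(v)|^2|P_Ru(w+v)|^2dw\,dv\le C(\sup|\delta|/\varrho)^2\le CR^{-2\kappa}.
\]
This proves the first bound.

The kernel of $P_R\mathcal V_{t,s}$ is $\mathcal K_R(w-\Psi_{t,s}^{-1}w')$ times a bounded factor that is $\gamma$-H\"older in $t$. On functions with frequencies at most $4R$, a translation depends $4R$-Lipschitz on its vector. Hence $\|\mathcal E_{t,s}-\mathcal E_{t',s}\|\le KR|t-t'|^\gamma$. The geometric mean of this bound and the first one, with weights $\kappa/4$ and $1-\kappa/4$, gives the second bound.
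\end{proof}

Let $N_I$ be the norm of $|I|^{-1}\int_I\mathcal T_{t,s}\mathcal WP_Ru_t\,dt$ in $L^2$ of the variables $(z,s,w,v)$, with the normalized measure on $s\in[0,\sigma]$. The measure $dz$ is translation invariant, so $\|P_RA_I\varphi\|_2$ is the norm, in the same space, of $\mathcal WP_R$ applied to the left side of (\ref{transport}). For each $s$, apply lemma \ref{young} to $t\mapsto\mathcal E_{t,s}$ acting on $L^2(M)$, using (\ref{AI}) and lemma \ref{freeze}. We get
\[
\big|\,\|P_RA_I\varphi\|_2-N_I\big|\le KR^{-\kappa/2}|I|^{-\beta}.
\]

The Fourier transform in $v$ turns $\mathcal T_{t,s}$ into multiplication by $e^{i\xi(\delta_{t,s}(w))}$. Apply lemma \ref{scalar} for each $(z,w,\xi)$ and integrate. This gives $N_{[0,1]}^2\le\sum m_IN_I^2$, and therefore
\[
\|P_RA_1\varphi\|_2\le\Big(\sum_Im_I\|P_RA_I\varphi\|_2^2\Big)^{1/2}+KR^{-\kappa/2}.
\]
Let $R_0$ be a large power of $2$, and let $\Pi_0$ be the projection onto the modes whose frequency in $w$ is at most $R_0$. Taking the $\ell^2$-norm over dyadic $R\ge R_0$ and using (\ref{AI}), we obtain
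\begin{equation}\label{high}
\|(\Id-\Pi_0)A_1\varphi\|_2\le2\mu^{-2\beta}+KR_0^{-\kappa/2}\le\tfrac12\mu^{-\beta},
\end{equation}
where $R_0$ depends only on $f$.

\subsection{Low frequencies along the center}

\begin{proof}[Proof of proposition \ref{key}]
Keep $\|\varphi\|_*\le1$. We show that $\Pi_0A_1\varphi$ has a uniform $L^2$ modulus of continuity under translations of the base. The projection $\Pi_0$ has a smooth kernel that depends only on $f$.

By a change of variables, $\Pi_0(\mathcal V_{t,s}-\Id)$ has norm at most $K|s|^\gamma$, and it is $\gamma$-H\"older in $t$ with constant $K$. So it is $2\beta$-H\"older in $t$ with constant $K|s|^{\gamma/2}$. By (\ref{transport}) and lemma \ref{young}, translation by $(0,s)$ changes $\Pi_0A_1\varphi$ by at most $K|s|^{\gamma/2}$ in $L^2$.

By the same change of variables, the translate of $\Pi_0A_1\varphi$ by $(t,0)$ is within $K|t|^\gamma$ of $\Pi_0((A_1\varphi)\circ\Phi^u_t)$. Moreover $\|(A_1\varphi)\circ\Phi^u_t-A_1\varphi\|_2\le C|t|^{1-\beta}$, because the difference consists of two integrals over intervals of length $|t|$.

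This modulus of continuity is uniform in $\varphi$ and $g$. So there is $R_1$, depending only on $f$, such that the modes of $\Pi_0A_1\varphi$ with base frequency above $R_1$ have total norm at most $\frac12\mu^{-\beta}$. Let $\Pi$ be the projection onto the modes with fiber frequency at most $R_0$ and base frequency at most $R_1$. Together with (\ref{high}), this proves the proposition.
\end{proof}

\end{document}
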